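# Hanabi with Hidden Cards is NEXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the cooperative card game Hanabi, played with hidden hands, hints and a shuffled pile. We study whether a team can guarantee a perfect score from a given position. The lower bound known so far, NP-hardness, concerns a solitaire variant in which nothing is hidden. We first show that our problem is in NEXPTIME, and in PSPACE when both the number of players and the hand size are fixed. We then prove that it is NEXPTIME-complete as soon as either parameter may grow. This holds for two players, and also for many players with five values and five-card hands. In both cases no card has more than three copies. The same bounds hold for comparing the optimal winning probability with a threshold.

## 1 Introduction

In Hanabi, a team builds stacks of cards in increasing order, and each player sees every hand except her own. Hints are scarce, so players also communicate through their choice of moves, following conventions fixed in advance. This has made the game a standard benchmark for multi-agent learning and planning [3].

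Finding strategies for a team with private information and a polynomial horizon is NEXPTIME-complete in general [4, 8, 12]. These results leave the complexity of Hanabi open, because their reductions choose freely what each player observes and which plays are winning. In Hanabi both are fixed by the rules. Moreover every move is public, and so is a potential message. A reduction has to prevent the players from simply telling each other what they hold.

We settle the question for the game with its usual rules, in which only the numbers of players, colours, values and cards may vary. As is customary for generalised games, the input is a position reached by legal play. Two parameters govern the complexity: the number $p$ of players and the hand size $h$. Table 1 gives the results.

| | $p\ge2$ fixed | $p$ in the input |
|---|---|---|
| $h\ge5$ fixed | in PSPACE (Th. 6) | NEXPTIME-c (Th. 15) |
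| $h$ in the input | NEXPTIME-c (Th. 10, Rem. 14) | NEXPTIME-c |

*Table 1. Complexity of strategy existence in Hanabi.*

Both lower bounds use positions in which a single discard loses the game. The first few moves carry a short message and commit the players to an answer. The rest of the game evaluates a Boolean formula on this answer and the hidden cards. By then, further communication comes too late to help.

**Related work.** The closest result is due to Baffier et al. [2]. They prove NP-completeness for a single player who sees her cards and knows the order of the pile, and they deliberately leave out hidden information and multiple players. Their instances are encoded in the order of the pile. That order is unknown in our setting, so neither problem is a special case of the other. Most other work on Hanabi designs or learns good strategies, for example with hat-guessing codes [5] or public beliefs [6]. Li, Zanuttini and Ventos [9] show, for explicitly given games, that making all actions public does not lower the complexity of optimal play.

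We rely on several known ideas. Our PSPACE algorithm is an instance of the common-information method [10], applied to Hanabi in [6]. The link between short messages and graph colouring is Witsenhausen's [16]. Forcing an interleaving of words with long unary blocks goes back to the study of shuffles [15], and Amarilli and Paperman [1] use an additional word to turn alternation into a prescribed pattern. The cyclic gadget of Section 4.3 adapts the truth-setting component for three-dimensional matching [7].

## 2 Background in Hanabi

### 2.1 The rules

A *card* has one of $c$ *colours* and a *value* in $\{1,\dots,v\}$. The *pack* is an explicitly listed multiset of $N$ cards, in which each of the $cv$ cards occurs. There are $p\ge2$ players, each with $h$ *slots*, and $N>ph$. A *deal* is an ordering of the pack. Its first $ph$ cards fill the slots, and the others form the *pile*. A player sees the contents of all slots except her own.

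Each colour has a *stack*, initially of height $0$. The team starts with eight *tokens*. Players move in cyclic order, and there are three kinds of moves.

- **Play a slot.** Its card is revealed. If its value is one more than the height of its stack, the stack grows by one. Otherwise the card is lost, and the move is a *mistake*. Bringing a stack to height $v$ *completes* it and earns a token, unless the team already has eight.
- **Discard a slot.** This requires having fewer than eight tokens. The card is revealed and lost, and the team earns a token.
- **Give a hint.** This costs a token. The player names a partner, and a colour or value present in that partner's hand. All of the partner's matching slots are pointed out.

After a play or a discard, the top card of the pile, if any, fills the slot. Once the last card has been drawn, every player has one more turn. The team *wins* as soon as all stacks are complete. It loses at the third mistake, or when the turns run out.

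A game has at most $N$ plays and discards. It therefore has at most $N+8$ hints, and at most $2N+8$ turns.

### 2.2 Positions and strategies

A *record* names the first player and lists the moves made so far, each with its public outcome: the card revealed or the slots pointed out. A deal is *consistent* with a record if these moves are legal on it and have these outcomes.

**Definition 1 (Position).** A *position* consists of $p,h,c,v$, a pack, and a record of an unfinished game with at least one consistent deal.

The *view* of a player consists of the current record and of the successive contents of the other players' slots. A *strategy* for the team maps each view of the player to move to a legal move. It is *winning* from a position if, continuing from its record, it wins on every consistent deal. The *winning probability* of a position is the largest fraction of the consistent deals that one strategy wins.

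Thus past moves carry only their literal meaning. This is the situation of a team that shuffles uniformly, follows a fixed opening script, and finds that the given record has occurred.

### 2.3 Succinct graphs and formulas

A Boolean circuit $C$ with $2n$ inputs describes a graph $G_C$ on $\{0,1\}^n$. Distinct vertices $u,u'$ are adjacent if $C(u,u')=1$ or $C(u',u)=1$. To avoid confusion with cards, we call the colours of vertices *marks*.

**Theorem 2 ([11]).** *Given $C$, deciding whether $G_C$ is 3-colourable is NEXPTIME-complete.*

A *formula* is a conjunction of clauses, each with three occurrences of literals. An assignment satisfies it *exactly* if every clause has exactly one true literal.

**Lemma 3 ([13, 14]).** *From a circuit $V(z)$ one can compute in polynomial time formulas $\varphi(z,w)$ and $\psi(z,w')$ such that, for every $z$, the following are equivalent:*

- *$V(z)=1$;*
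- *some extension of $z$ satisfies $\varphi$;*
- *some extension of $z$ satisfies $\psi$ exactly.*

*Moreover, each clause of $\psi$ has three distinct variables.*

Here $\varphi$ has one extra variable per gate. To obtain $\psi$, replace each clause $(a,b,c)$ with $(\neg a,s_1,s_2)$, $(b,s_2,s_3)$ and $(\neg c,s_3,s_4)$, where the $s_i$ are fresh.

## 3 Strategy existence

**Definition 4 (The strategy existence problem).**

- Input: a position.
- Output: yes if the team has a winning strategy from it; no otherwise.

The *threshold problem* also takes a rational $\theta$, and asks whether the winning probability is at least $\theta$. Strategy existence is the case $\theta=1$. We prove upper bounds for the threshold problem and lower bounds for strategy existence, so all our bounds apply to both.

### 3.1 The general case

**Theorem 5.** *The threshold problem is in NEXPTIME.*

*Proof.* Views have polynomial length, so a strategy is a table of exponential size. Guess one, run it on each of the at most $N!$ consistent deals, and count the wins. ∎

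### 3.2 The case of few players with small hands

**Theorem 6.** *For fixed $p$ and $h$, the threshold problem is in PSPACE.*

*Proof.* Call the current contents of all slots a *table*. There are at most $(N+1)^{ph}$ tables. A card that has entered a slot is either still there or was revealed when it left. Hence the record and the table determine all cards dealt or drawn so far. Likewise, a view amounts to the record together with the current hands of the other players.

A strategy therefore chooses, independently for each record, a *prescription* mapping the other players' hands to a move. A prescription has polynomial size.

For a record $\rho$ and a set $\Sigma$ of tables, let $D(\rho,\Sigma)$ be the set of deals that are consistent with $\rho$ and lead to a table in $\Sigma$. Let $\mathrm{best}(\rho,\Sigma)$ be the largest number of these deals won by one strategy.

If the game is over, this number is $|D(\rho,\Sigma)|$ or $0$, according to the result. The former is a sum of multinomial coefficients counting the orders of the remaining pile. Otherwise,

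$$\mathrm{best}(\rho,\Sigma)=\max_{\pi}\ \sum_{o}\ \mathrm{best}(\rho o,\Sigma_{\pi,o}).$$

Here $\pi$ ranges over prescriptions, and $o$ over moves together with their outcomes. The set $\Sigma_{\pi,o}$ consists of the tables obtained, with any possible draw, from a table of $\Sigma$ on which $\pi$ produces $o$.

To justify the equation, note that the old table can be recovered from the new table and $o$. So $D(\rho o,\Sigma_{\pi,o})$ is exactly the part of $D(\rho,\Sigma)$ on which $\pi$ produces $o$. Different $o$ lead to different records, whose continuations can be optimised independently.

A depth-first evaluation has depth at most $2N+8$ and stores polynomially many bits per level. The initial $\Sigma$ is found by enumerating the deals, which also takes polynomial space. ∎

## 4 Lower bounds

### 4.1 Setting up a position

We first show how to reach, by legal play, a position in which the players know prescribed things about their hands. A card is *missing* if its value exceeds the height of its stack.

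**Definition 7 (Layout).** A *layout* gives numbers $p,h,v$ in unary, a set of colours with heights less than $v$, and one of three descriptions for each slot:

- *known*, with a specified missing card;
- *hidden*, with a *pool* of two different missing cards;
- *blind*.

Let $R$ be the sum, over all colours, of $v$ minus the height. We require the following.

- **(L1)** Every player has a blind slot.
- **(L2)** Every pool has a *tag*: a colour, or a value greater than $1$, shared by its two cards and by no card of another pool.
- **(L3)** $R-p$ is positive and at least the number of pools.

We shall add extra colours whose stacks are already complete. A *filler* is a second copy of the card of value $1$ in an extra colour. Playing a filler is always a mistake.

**Proposition 8.** *From a layout one can compute in polynomial time a position with the given heights, no token, $R-p$ cards in the pile, and player 1 to move. Its pack consists of the known cards, the pools, one copy of each card already stacked, and pairwise different fillers. Moreover:*

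1. *On every consistent deal, each known slot holds its specified card and each hidden slot holds a card of its pool.*
2. *Assign distinct places in the pile to the pools. For every choice $z$ of one card per pool, there is a consistent deal $d_z$ with the chosen cards in the hidden slots and the unchosen ones at the assigned places. The blind slots and the rest of the pile hold fillers. The deals $d_z$ differ only by exchanges of the two cards of a pool.*

*Proof.* Fix one blind slot per player, her *scratch* slot. The record has two stages, and we describe the second one first, on the deal $d_z$.

The second stage starts with eight tokens and player 1 to move. Known slots hold their cards, and all other slots hold fillers. The following tasks are performed in order.

- For each known slot, its owner is given two hints, naming its colour and its value.
- For each hidden slot, its owner discards it and draws the card chosen by $z$.
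- For each hidden slot, its owner is given the hint naming its tag.

The other turns are *idle*. If there are at least four tokens, an idle player hints the colour of the next player's scratch card. Otherwise she discards her scratch card and draws a filler. Idle turns bring the number of tokens into $\{3,4\}$ and keep it there. Before each task we idle until this holds and a suitable player is to move, which takes $O(p)$ turns.

After the last task, we idle until there are three or four tokens and the length of the stage is $-4$ modulo $2p$. Every turn changes the number of tokens by one, so by parity there are now four. Four more hints about scratch colours leave no token and player 1 to move.

The final pile consists of the unchosen pool cards and of fillers, $R-p$ cards in all. This is possible by (L3). We have used polynomially many fillers, and we introduce one extra colour for each.

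In the first stage, the players play from their scratch slots the cards that complete the extra stacks and bring the other stacks to their heights. The deal supplies each scratch slot with the cards its owner has to play, and then with fillers. The number of tokens stays at eight. We choose the first player so that player 1 starts the second stage.

Once a pool card has been drawn, hints name only tags and extra colours. By (L2) their outcomes do not depend on $z$. So all the $d_z$ yield the same record, which proves (2).

For (1), consider any consistent deal. The hints determine the known slots. Apart from their cards and the cards revealed in the record, the pack contains only pool cards and fillers. Among these, a tag is carried only by the two cards of its pool. ∎

We call the $d_z$ *reference deals*. The size of the pile leaves no room for waste.

**Lemma 9.** *In a game won from such a position, every move is a successful play or a hint. Every hint is paid for by an earlier completion of a stack of the layout.*

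*Proof.* The pile is empty after $R-p$ plays or discards, and only $p$ turns follow. Since $R$ successful plays are needed, there is no discard and no mistake. Tokens thus come only from completions. ∎

### 4.2 The case of two players

**Theorem 10.** *Strategy existence is NEXPTIME-complete, already for two players and at most three copies of each card.*

Membership is Theorem 5. For hardness we reduce from the problem of Theorem 2, so fix a circuit $C$ with $2n$ inputs.

The players are Bob, who moves first, and Alice. Alice's hidden slots encode a vertex $x\in\{0,1\}^n$, which Bob sees. Bob's hidden slots encode a pair of vertices $y=(y^0,y^1)$, which Alice sees. Bob's first move sends one of three messages, and Alice's first move selects a bit $b$. The rest of the game checks the condition

$$V(b,x,y):\qquad\text{if } y^0 \text{ and } y^1 \text{ are adjacent in } G_C,\text{ then } x\ne y^{1-b}.$$

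In words, when $x$ is an end of the edge $y$, Alice must say which end it is.

Let $\psi$ be the formula given by Lemma 3 for $V$. Let $\xi_1,\dots,\xi_q$ be its variables, with $\xi_1=b$, and let $m$ be its number of clauses. Note that $q>3n$.

**Definition of the reduction.** We describe a stack by its *owner word* over $\{A,B\}$. The $i$-th missing card of the stack lies in a known slot of Alice or of Bob, according to the $i$-th letter.

*Blocks.* Take letters $o_j,e_j$ for $j\le q$, and $c_i$ for $i\le m$. Put $L=2q+m+5$, and give the letters distinct *sizes* in $\{L,\dots,2L-6\}$. The *block* of a letter $a$ of size $s$ is $\langle a\rangle=A^sB^s$. We extend $\langle\cdot\rangle$ to words by concatenation.

Let $s$ be the size of $o_j$. We define $\hat o_j$ as $\langle o_j\rangle$, with one letter switched in two cases:

- if $\xi_j$ is a bit of $x$, letter number $s-1$ becomes $B$;
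- if $\xi_j$ is a bit of $y$, letter number $2s-1$ becomes $A$.

We also regard $\hat o_j$ as a block of size $s$.

*Side stacks.* For $j\le q$ and $\beta\in\{0,1\}$, let $i_1<\dots<i_k$ be the clauses containing the literal "$\xi_j=\beta$". The stack $S_j^\beta$ has owner word

$$\hat o_j\ \langle c_{i_1}\cdots c_{i_k}\,e_j\rangle\ A\cdots A.$$

The final run is its *tail*. Tails have length at least $2L$, and are chosen so that all $2q$ owner words have the same length.

*Hidden slots.* If $\xi_j$ is a bit of $x$ or $y$, we form a pool with second copies of the cards at the switched place in $S_j^0$ and $S_j^1$. Its hidden slot belongs to Alice for a bit of $x$, and to Bob for a bit of $y$. The bit equals $\beta$ when the slot holds the card of $S_j^\beta$.

*The schedule.* Let $t$ be the total length of the tails, and put

$$W_1=\langle o_1\cdots o_q\ c_1\cdots c_m\ e_1\cdots e_q\rangle,$$

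$$W_2=\hat o_1\cdots\hat o_q\ \langle c_1c_1\cdots c_mc_m\ e_1\cdots e_q\rangle,$$

$$W=W_1\,W_2\,A^{t+2q}.$$

Each $o_j$ and each $e_j$ occurs in two side stacks, and each $c_i$ in three. Hence $|W|$ is the total length of the side stacks' owner words, plus $2q$.

*The clock.* There is one more stack, the *clock*. Its owner word $K$ is obtained from $W$ by replacing each maximal run $A^k$ with $B^{k+1}$ and each maximal run $B^k$ with $A^{k+1}$, and then appending $AB$. The word $K$ starts with more than $n$ letters $B$. In further known slots, Bob holds two additional copies of the first missing clock card, and one additional copy of each of the next $n$.

Choose $v$ larger than the length of every owner word, and set the heights accordingly. Add blind slots so that both hands have the same size and (L1) holds. The two cards of a pool have the same value. Different pools have different values, because sizes are distinct and the numbers $s-1$ are all smaller than the numbers $2s-1$. This gives (L2), and (L3) is clear.

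We apply Proposition 8, assigning the bottom $3n$ places of the pile to the pools. We write $d_{x,y}$ for the reference deals. The construction takes polynomial time, and no card has more than three copies.

A *gap* is a pair of consecutive clock cards with the same owner. There are $|W|$ gaps, and the $i$-th letter of $W$ names the player who does not own the $i$-th gap. A *side turn* is a turn in which no clock card is played.

**Example 11.** The schedule $AABA$ would give the clock $BBB\,AA\,BB\,AB$. With side turns in lower case, the intended game is $B\,a\,B\,a\,B\,A\,b\,A\,B\,a\,B\,A\,B$.

**Lemma 12.** *A won game has exactly one side turn in each gap and none elsewhere. In particular, the players of the side turns spell $W$.*

*Proof.* All copies of a missing clock card are in its owner's hand, and turns alternate. So each of the $|W|$ gaps contains a side turn of the other player.

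By Lemma 9, a side turn that precedes the completion of the clock either plays a side card or spends a token from one of the $2q$ side stacks. There are thus at most $|W|$ such turns. Equality follows. It also shows that the side stacks are complete before the clock is, so the game ends with the last clock card. ∎

Say that the side stacks are *aligned* if the next card of each begins a block or a tail. They are aligned initially.

**Lemma 13.** *Consider a game won on $d_{x,y}$. The side turns of each block $\langle a\rangle$ of $W_1$ play one whole block of letter $a$ on a single stack. If $a=o_j$ and $\xi_j$ is a bit of $x$ or $y$ with value $\beta$, that stack is $S_j^\beta$.*

*Proof.* More than $3n+2$ plays remain after $W_1$, so only fillers are drawn during $W_1$. We proceed by induction on the blocks. Assume that the stacks are aligned before a block $A^sB^s$.

Tails are longer than $s$ and only Alice holds their cards. So no stack is completed during this block, and all its side turns are plays.

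Bob holds no tail card, and no copy of the first $L-2$ cards of any block. Since $s<2(L-2)$, Alice's $s$ plays advance at most one stack by $L-2$ or more. Bob must play $s$ consecutive cards on that stack. Let $s'$ be the size of its current block, and number the cards from the start of that block.

Alice does not hold card $s'+1$, so she has played at most $s'$ cards there. Bob holds at most one of the cards $1,\dots,s'-1$, and he holds neither card $s'$ nor card $2s'+1$. His $s\ge2$ cards must therefore begin at $s'+1$, which gives $s'\le s$. They must also end by $2s'$, which gives $s\le s'$.

Hence $s'=s$, the block has letter $a$, and all $2s$ plays were made on it. The stacks are aligned again. If the block has a switched place, its card was played by the player who does not hold the known copy. It thus came from the hidden slot, which proves the last claim. ∎

**From a winning strategy to a colouring.** Consider a game won on $d_{x,y}$. Let $\alpha(\xi_j)=\beta$ if the block $\langle o_j\rangle$ of $W_1$ is played on $S_j^\beta$. By Lemma 13, $\alpha$ agrees with $x$ and $y$, and $S_j^{1-\beta}$ is untouched during $W_1$.

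The block $\langle e_j\rangle$ is therefore played on $S_j^\beta$, so all clause blocks of this stack are played during $W_1$. Each $c_i$ occurs exactly once in $W_1$. Hence $\alpha$ satisfies $\psi$ exactly, and $V(b,x,y)$ holds for $b=\alpha(\xi_1)$.

By Lemmas 12 and 13, Bob's first move plays one of his three copies of the first missing clock card. Alice's first move plays the known slot holding the first missing card of $S_1^b$.

Now fix a winning strategy. On reference deals, Bob's first view depends only on $x$. Let $f(x)\in\{1,2,3\}$ indicate the slot he plays. Suppose that adjacent vertices $u,u'$ have $f(u)=f(u')$, and let $y=(u,u')$. Alice has the same first view on $d_{u,y}$ and $d_{u',y}$, so she selects the same $b$. But $V$ requires $b=0$ on the first deal and $b=1$ on the second. So $f$ is a proper 3-colouring.

**From a colouring to a winning strategy.** Let $f$ be a proper 3-colouring. The players take one side turn in each gap, and play clock cards otherwise. They play only the original contents of known and hidden slots. By Proposition 8(1), what follows applies to every consistent deal.

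Bob announces $f(x)$ by his first choice of slot. Alice sets $b=0$ if $f(y^0)=f(x)$, and $b=1$ otherwise, so that $V(b,x,y)$ holds. She starts the first block of $S_1^b$. While she plays it, Bob spells out $x$ by his choices of copies for the next $n$ clock cards. Alice then knows $b$, $x$ and $y$, and extends them to an assignment $\alpha$ that satisfies $\psi$ exactly.

During $W_1$ they play all blocks of the stacks $S_j^{\alpha(\xi_j)}$. Alice selects the stack for each block, and Bob continues on it. At a switched place, the scheduled player uses the corresponding hidden slot, which holds the right card.

During $W_2$ they play all blocks of the other stacks in the same way, now using only known slots. This fits the schedule because each clause has exactly two false literals.

Finally, Alice plays the tails one after the other. After each tail, she spends the token earned on an arbitrary hint at her next side turn.

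Three clock cards follow the last hint. The first of these plays draws the last card of the pile, and the two remaining turns complete the clock. This proves Theorem 10. ∎

**Remark 14.** The theorem holds for every fixed $p\ge2$. Seat the additional players after Alice. After each of her turns in the intended game, insert one clock card for each of them, with a single copy. Each intended side turn now lies between two clock cards whose owners are two seats apart. The count in Lemma 12 and the rest of the proof are unchanged.

### 4.3 The case of five-card hands

**Theorem 15.** *Strategy existence is NEXPTIME-complete, already for five values, hands of five cards, and at most three copies of each card.*

Larger hands are obtained by adding blind slots. In the proof, each bit of the instance is hidden from a single player. The relevant graphs are therefore subgraphs of a hypercube. These are bipartite, and announcing one parity bit would tell everyone her own bit. We avoid this by restricting the permitted messages, which leads to list colouring.

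**Proposition 16.** *From a circuit $C$ one can compute in polynomial time a circuit describing a set $X\subseteq\{0,1\}^d$ and lists $\Lambda(x)\subseteq\{0,1,2,3\}$, for $x\in X$, such that the following are equivalent:*

- *$G_C$ is 3-colourable;*
- *there is a map $f$ with $f(x)\in\Lambda(x)$ for all $x\in X$, and $f(x)\ne f(x')$ whenever $x,x'\in X$ differ in exactly one coordinate.*

*Proof.* Let $\Phi$ be the usual formula for 3-colourability of $G_C$. Its variables are pairs $(u,k)$ of a vertex and a mark. Its clauses say that every vertex has a mark and that adjacent vertices share none. We repeat a literal where needed to get three. Whether a triple of literals is a clause of $\Phi$ can be decided in polynomial time from $C$.

Encode the $6\cdot2^n$ literals and a dummy symbol $\bot$ by distinct words of length $n+4$ and even weight, using a parity bit. Points of the cube are tuples $(U_1,U_2,U_3,s,t)$, with $U_j\in\{0,1\}^{n+4}$ and $s,t\in\{0,1\}^3$. The set $X$ has two kinds of points.

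*Variable points.* Here $t$ is the $j$-th unit vector and $U_j$ encodes a literal $\ell$. The other coordinates are arbitrary. The list is $\{0,j\}$. For fixed $j$ and $\ell$, these points form a subcube $Q_{j,\ell}$.

*Test points.* Here $t=000$ and each $U_j$ encodes a literal or $\bot$. The list is the set $J$ of those $j$ for which $U_j$ encodes a literal $\ell_j$. Such a point belongs to $X$ in two cases:

- $s=000$, $|J|=3$, and $(\ell_1,\ell_2,\ell_3)$ is a clause of $\Phi$;
- $s\in\{000,111\}$, $|J|=2$, and the two literals are complementary.

Distinct codewords are at distance at least two. Hence no edge joins two different subcubes $Q_{j,\ell}$, and no edge joins two test points. A test point has one neighbour in $Q_{j,\ell_j}$ for each $j\in J$, and no other neighbour in $X$.

Each $Q_{j,\ell}$ has exactly two proper colourings from its lists. Let $\alpha_j(\ell)$ be true if mark $0$ goes to the points where $(U_1,U_2,U_3,s)$ has even weight.

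A test point can be marked if and only if one of its neighbours has mark $0$. For $s=000$, this says that some $\alpha_j(\ell_j)$ is true. For $s=111$, it says that some $\alpha_j(\ell_j)$ is false.

The tests with $|J|=2$ thus say that $\alpha_j(\ell)\ne\alpha_{j'}(\neg\ell)$ for all $\ell$ and all $j\neq j'$. As there are three indices, this holds exactly when $\alpha_1=\alpha_2=\alpha_3$ and this common map is a truth assignment. The remaining tests say that it satisfies $\Phi$. ∎

We use $d+2$ players called *speakers*, numbered $-1,0,1,\dots,d$. Speaker $i$ holds a hidden bit $x_i$, and her first move selects a bit $g_i$. Write $x=(x_1,\dots,x_d)$. The game checks the condition

$$V':\qquad\text{if } x\in X,\text{ then } 2g_{-1}+g_0\in\Lambda(x)\text{ and } g_i=x_i\text{ for }1\le i\le d.$$

The bits $x_{-1}$ and $x_0$ only serve to treat all speakers alike. Let $\varphi$ be the formula given by Lemma 3 for $V'$, counting all $x_i$ and $g_i$ among its variables.

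**Definition of the reduction.** We list the missing cards of each stack from bottom to top. There are at most five, and the last has value $5$. The players other than speakers are *workers* and *guards*. All cards below lie in known slots, unless we say otherwise.

*Variables.* Let $\xi$ be a variable with $k-2$ occurrences in $\varphi$. It has cards $t_j^0,t_j^1$ for $j\in\mathbb Z_k$, and the indices $2,\dots,k-1$ correspond to its occurrences. It also has $2k$ roles:

- *chooser* $j$ holds $t_j^0$ and $t_j^1$;
- *checker* $j$ holds $t_j^0$ and $t_{j+1}^1$.

Each role is filled by a new worker, and each of these cards starts its own stack, with two exceptions.

- If $\xi=g_i$, chooser 1 is speaker $i$. Each of $t_1^0$ and $t_1^1$ is followed on its stack by a card called a *cap*.
- If $\xi=x_i$, chooser 1 is again speaker $i$. Instead of two known slots, she has one hidden slot with pool $\{t_1^0,t_1^1\}$, and we define $x_i=\beta$ when it holds $t_1^\beta$. These two cards belong to one stack, whose missing cards are a *key*, then $t_1^1$, then $t_1^0$.

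Every cap and every key has one copy, held by a new worker.

*Clauses.* If occurrence $j$ of $\xi$ is the literal "$\xi=\beta$", then $t_j^\beta$ is followed on its stack by a *literal card*. Each clause has three new workers, one *tester* and two *sweepers*. Each of them holds the three literal cards of the clause.

*Guards.* Each worker has two guards and a private stack of height $0$, whose cards have one copy each. The worker holds value $1$. Her first guard holds $2$ and $4$, and her second guard holds $3$ and $5$.

*Seating.* Each worker is immediately followed by her first and second guards. Apart from this, the order is:

1. the holders of keys;
2. the checkers of index $0$;
3. the speakers, in increasing order;
4. the other choosers;
5. the testers;
6. the other checkers;
7. the sweepers and the holders of caps.

No player has more than four slots so far, and we complete all hands to five with blind slots. Each pool is tagged by its colour.

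Counting stack by stack, there are two missing cards per player. A private stack accounts for one turn of its worker and both turns of her guards. The other missing cards are as many as the roles, of which each worker has one and each speaker two. Hence $R=2p$, and the pile has $p$ cards.

Conditions (L1)–(L3) hold, so we apply Proposition 8. The $j$-th card of the pile goes to the $j$-th player if everyone plays in the first round. We assign to the pools places that go in this way to guards seated after the speakers. There are enough of them, since every variable has a chooser of index $0$. No card has more than three copies.

**Lemma 17.** *In a game won on a reference deal, the first round is as follows. Workers and guards play the first three cards of their private stacks. Speaker $i$ plays one of the two cards $t_1^\beta$ of the variable $g_i$.*

*Proof.* We argue by induction along the round. None of the listed moves completes a stack. So the next player has no token and must play successfully, by Lemma 9.

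A speaker cannot play her hidden card, since its key has not been played. This leaves the two stated moves. A guard has only the stated move.

Suppose that a worker plays outside her private stack. She earns at most one token. Neither of her guards has a playable card, so both must give a hint. This is impossible. ∎

We say that speaker $i$ *selects* $g_i=\beta$ when she plays $t_1^\beta$ in the first round. After that round the pile is empty, and everyone has exactly one more turn.

**Lemma 18.** *In a game won on a reference deal, the hidden bits and the selected bits satisfy $V'$.*

*Proof.* Every move of the second round must be a successful play. Each guard has to play his remaining private card, of which he holds the only copy. The other players have drawn only fillers. So each worker plays one of the cards of her role.

Consider a variable $\xi$ and its $2k$ cards. If $\xi=x_i$, its $2k-1$ workers play $2k-1$ of them, so speaker $i$ plays her hidden card. If $\xi=g_i$, she has played one of them in the first round, and the workers play the others. In all cases, each of the $2k$ roles contributes exactly one card.

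If chooser $j$ plays $t_j^0$, then checker $j$ plays $t_{j+1}^1$, and so chooser $j+1$ plays $t_{j+1}^0$. Going round the cycle, all choosers of $\xi$ play cards with the same superscript $\alpha(\xi)$. The assignment $\alpha$ agrees with the hidden and selected bits.

Each tester plays a literal card, which lies on some $t_j^\beta$ with $2\le j\le k-1$. Checker $0$ does not hold $t_j^\beta$, and the other checkers sit after the testers. So this card was played by chooser $j$, and $\alpha(\xi)=\beta$. Thus $\alpha$ satisfies $\varphi$. ∎

**From a winning strategy to a list colouring.** Fix a winning strategy, and consider the reference deals with $x_{-1}=x_0=0$. For $x\in X$, let $f(x)=2g_{-1}+g_0$ on the corresponding deal. By Lemma 18, $f(x)\in\Lambda(x)$, and each speaker $i\ge1$ selects $x_i$.

Suppose that $x,x'\in X$ differ only in coordinate $i$ and that $f(x)=f(x')$. The speakers before $i$ select the same bits on both deals. By Lemma 17, all moves before her first turn coincide, and the cards drawn are the same fillers. She has the same view on both deals, yet she selects different bits. This is a contradiction, so $f$ is a list colouring as in Proposition 16.

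**From a list colouring to a winning strategy.** Let $f$ be such a colouring. Again, only the original contents of known and hidden slots are played.

The first round follows Lemma 17. Speakers $-1$ and $0$ see $x$. They select the two bits of $f(x)$ if $x\in X$, and zeros otherwise. Speaker $i\ge1$ sees all of $x$ except $x_i$. At most one of the two possible points lies in $X$ and has the announced mark. She selects the $i$-th bit of that point, or $0$ if there is none. Then $V'$ holds.

Every worker now knows all hidden and selected bits. Let $\alpha$ be the lexicographically first extension of these bits that satisfies $\varphi$. The second round proceeds in seating order, with the guards playing their remaining private cards.

1. The keys are played.
2. Checker $0$ of each variable $\xi$ plays her card with superscript $1-\alpha(\xi)$.
3. Each speaker plays her hidden slot. If it holds $t_1^1$, that card follows the key. If it holds $t_1^0$, checker $0$ has already played $t_1^1$.
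4. The other choosers play their cards with superscript $\alpha(\xi)$.
5. Each tester plays the card of a true literal.
6. The other checkers play their cards with superscript $1-\alpha(\xi)$. For $\xi=x_i$ with value $1$, the card $t_1^0$ is playable because the speaker has played $t_1^1$.
7. All cards $t_j^\beta$ have now been played. The sweepers play the two remaining literal cards of each clause, and the caps are played.

All stacks are complete. By Proposition 16, a winning strategy exists if and only if $G_C$ is 3-colourable. With Theorems 2 and 5, this proves Theorem 15. ∎

## 5 Perspectives

Guaranteeing a perfect score in Hanabi is as hard as solving arbitrary team games of polynomial length. Since NEXPTIME strictly contains NP, the problem is unconditionally outside NP. In both reductions the difficulty lies in agreeing on a convention for a message of at most two bits.

Several questions remain. For fixed $p$ and $h$ we have no lower bound matching Theorem 6. Both reductions use an unbounded number of colours, and we do not know the complexity for two players and five colours. Our positions also depend on a long record, so the results say nothing about the opening position, whose only input is the pack and the parameters.

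Finally, a negative instance may be lost on only an exponentially small fraction of the deals. Our bounds thus concern exact optimal play. The complexity of approximating the winning probability, or the expected score, is open.
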